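\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[An elementary approach to Poincar\'e series]{An elementary approach to Poincar\'e series on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
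We give an elementary proof of two theorems of Chaubet. On a compact negatively curved surface with geodesic boundary, the Poincar\'e series of orthogeodesics and that of arcs joining two points continue meromorphically to $\CC$, and their values at the origin are $0$ and $1/\chi$. The proof uses a transfer operator built from convex functions of one variable, together with the formulas of Stokes and Santal\'o.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\Sigma,g)$ is a compact connected oriented surface with a $C^\infty$ metric of negative curvature, bounded by a non-empty union of closed geodesics. An \emph{orthogeodesic} is an oriented geodesic arc of positive length meeting $\partial\Sigma$ at a right angle at both ends. Writing $\mathcal G^\perp$ for the set of these arcs and $\ell(\gamma)$ for the length of $\gamma$, put
$$
\eta(s)=\sum_{\gamma\in\mathcal G^\perp}e^{-s\ell(\gamma)},\qquad \Re s\gg1 .
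$$
Our purpose is to give a short and self-contained proof of the two results of \cite{Cha}.

\begin{theo}[Chaubet]\label{thm:main}
The function $\eta$ has a meromorphic continuation to $\CC$, which is regular at the origin and satisfies $\eta(0)=0$.
\end{theo}

The second result concerns two distinct points $x,y\in\Sigma$ and the series
$$
\eta_{x,y}(s)=\sum_{\gamma:x\rightsquigarrow y}e^{-s\ell(\gamma)},
$$
taken over the geodesic arcs from $x$ to $y$.

\begin{theo}[Chaubet]\label{thm:points}
The function $\eta_{x,y}$ has a meromorphic continuation to $\CC$, which is regular at the origin and satisfies $\eta_{x,y}(0)=1/\chi(\Sigma)$.
\end{theo}

In constant curvature, sums over orthogeodesics appear in the identities of Basmajian \cite{Bas} and Bridgeman \cite{Bri}. In variable curvature, Poincar\'e series were continued and evaluated at zero by Dang and Rivi\`ere \cite{DR}, for closed surfaces. Chaubet adapts their microlocal method. His proof rests on the continuation of the resolvent of an open hyperbolic flow and the bound on its wavefront set, due to Dyatlov and Guillarmou \cite{DG}, and on Hadfield's description \cite{Had} of the resonant states at zero, which builds on \cite{DZ17}. Microlocal methods also give the recent extension of the continuation to Anosov representations \cite{GLW}. Finite-dimensional analogues are known for graphs \cite{Ana}, non-Archimedean Schottky groups \cite{DM} and triangulations \cite{BCDS}.

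We use none of these results, and no distributions. We cut $\Sigma$ into hexagons and record a wavefront crossing one of their sides as a convex function on that side. Propagation contracts the space of such functions. The associated transfer operator gives the continuation by the Arzel\`a--Ascoli theorem and Fredholm theory (\S\ref{sec:series}). A pole at the origin would produce a non-trivial closed $1$-form whose integral along every geodesic chord vanishes, which is absurd. Once the pole is excluded, the two values follow by counting hexagons and their sides (\S\S\ref{sec:origin}--\ref{sec:points}). The outside inputs are textbook facts on surfaces and on Fredholm operators. The method needs a boundary, so it does not reprove \cite{DR}.

Several ingredients have earlier sources. Convex wavefronts are a standard tool for open billiards \cite{Ika}, and Morita \cite{Mor} continued billiard zeta functions to a half-plane containing the origin by symbolic dynamics. Proposition \ref{prop:cont} follows the scheme of Ruelle's $C^N$ theory of expanding maps \cite{Rue}, and the idea of working on a family of admissible curves is that of Gou\"ezel and Liverani \cite{GL}. Lemma \ref{lem:escape} is a case of the escape estimate of Bowen and Ruelle \cite{BR}, proved here by looking at gaps as in \cite{Bas}. Proposition \ref{prop:nopole} combines Crofton's formula with the positivity of the normal operator of the X-ray transform, for which see \cite{Gui}. The final count is akin to the computations on graphs in \cite{Ana,DM}.

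\section{Geometric and dynamical background}

This section describes the tiling of the universal cover and shows that few geodesics cross many tiles.

\subsection{The universal cover}\label{subsec:cover}
Let $\tS$ be the universal cover of $\Sigma$, with distance $d$ and deck group $\Gamma$. The components of $\partial\tS$ are called \emph{lines}. The curvature satisfies $-k_1^2\le\kappa\le-k_0^2$ with $k_0>0$. One can glue a complete negatively curved funnel to each boundary component: in Fermi coordinates, extend $\kappa$ as a negative function and solve the Jacobi equation. So $\tS$ is a convex subset of a Hadamard surface, and the following standard facts apply. The function $d$ is smooth off the diagonal and jointly convex along pairs of geodesics. Two distinct lines have a unique common perpendicular. If $S$ is a point or a line, then $d_S=d(S,\cdot)$ is smooth off $S$, and its second derivative along a geodesic is positive unless the geodesic is tangent to $\nabla d_S$.

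In polar coordinates centered at $p$ the metric is $\dd\rho^2+j^2\dd\theta^2$. We write $j(p,q)$ for the value of $j$ at $q$. It is symmetric in $p$ and $q$, because the Wronskian of two Jacobi fields is constant. The function $w=\partial_\rho j/j$ satisfies
\begin{equation}\label{eq:riccati}
\partial_\rho w+w^2+\kappa=0,\qquad k_0\le w\le k_1\coth(k_1\rho),
\end{equation}
and the Hessian of $d_p$ is $w\,(g-\dd\rho^2)$.

\begin{lemm}\label{lem:distortion}
For each $\varepsilon>0$, the gradient of $\log j$ is bounded on the set of $(p,q)\in\tS^2$ with $d(p,q)\ge\varepsilon$.
\end{lemm}

\begin{proof}
By symmetry we may fix $p$. The radial derivative of $\log j$ is $w$, which is bounded. By \eqref{eq:riccati} we have
$\partial_\rho(j^2\partial_\theta w)=-j^2\partial_\theta\kappa=O(j^3)$.
Since $j\le\partial_\rho j/k_0$, we also have $\int_0^\rho j^m\le j^m/(mk_0)$ for $m\ge1$. Both $\partial_\theta w$ and $\partial_\theta\log j$ vanish at $\rho=0$. Two integrations thus give $\partial_\theta w=O(j)$ and then $\partial_\theta\log j=O(j)$, which is the required angular bound.
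\end{proof}

\subsection{Hexagons}
By Gauss--Bonnet $\chi(\Sigma)<0$, so finitely many disjoint essential arcs, no two of them homotopic, cut $\Sigma$ into hexagons. Shorten each arc to an orthogeodesic in its homotopy class. The lifts of these orthogeodesics are pairwise disjoint. Indeed, two lifts ending on a common line cannot meet, as only one perpendicular to that line passes through a given point. Two lifts ending on four distinct lines meet at most once, transversally, while their intersection number modulo $2$ is still zero. The new system of arcs is thus embedded, hence isotopic to the old one \cite[\S1.2.7, \S2.3]{FM}. It consists of $E$ arcs and cuts $\Sigma$ into $V$ right-angled hexagons, with $V-E=\chi(\Sigma)$.

In this way $\tS$ is tiled by compact convex hexagons, arranged like the vertices of a trivalent tree. The sides of a hexagon are three \emph{walls} (lifts of the arcs), alternating with segments of three distinct lines. Walls are co-oriented unless we say otherwise, and $\bar a$ is the wall $a$ with the opposite co-orientation. We denote by $\Omega_a$ the component of $\tS\setminus a$ into which $a$ points, and by $H_a$ the hexagon that it enters. We orient $a$ as part of $\partial H_{\bar a}$ and identify it with $[0,|a|]$ by arc length.

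The \emph{exits} of a connected union $Q$ of hexagons are the walls in its frontier, pointing outwards. The complement of $Q$ is the disjoint union of the open sets $\Omega_b$, where $b$ runs over the exits. The \emph{successors} of $a$ are the two exits of $H_a$ other than $\bar a$, and $W_n(a)$ is the set of $2^n$ walls obtained from $a$ by taking a successor $n$ times. Relative to a hexagon $H$, its exits have \emph{depth} $1$, their successors have depth $2$, and so on.

There is $\varepsilon>0$ with the following property:
\begin{equation}\label{eq:transverse}
\parbox{0.85\textwidth}{a geodesic segment in a hexagon joining a wall to another wall, or to the opposite side, has length $\ge\varepsilon$ and meets both sides at angles whose sine is $\ge\varepsilon$.}
\end{equation}
This follows by compactness: a segment tangent to one of the two sides would stay in the wall or line containing that side, which is disjoint from the other side.

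\subsection{Escape of geodesics}
For a side $\sigma$ of a hexagon and a point $p\notin\sigma$, let $\Theta_p(\sigma)$ be the angle subtended by $\sigma$ at $p$.

\begin{lemm}\label{lem:escape}
There are $C>0$ and $\lambda<1$ such that, for every hexagon $H$, every $p\in H$ and every $m\ge2$,
$$
\sum_b\Theta_p(b)\le C\lambda^m,\qquad \sum_b\ \sup_{H\times b}\frac1j\le C\lambda^m,
$$
where $b$ runs over the walls of depth $m$ relative to $H$.
\end{lemm}

\begin{proof}
Let $b$ have depth at least $2$, let $b_1,b_2$ be its successors, and let $\sigma$ be the side of $H_b$ opposite to $b$. We write $\asymp$ for equality up to uniform multiplicative constants. Since $d(H,H_b)\ge\varepsilon$, Lemma \ref{lem:distortion} gives a number $j_b$ such that $j\asymp j_b$ on $H\times H_b$. The angle subtended by a side is the integral over it of $\sin\beta/j(p,\cdot)$, where $\beta$ is the angle of incidence of the ray from $p$. Hence, by \eqref{eq:transverse},
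$$
\Theta_p(b)\asymp 1/j_b\asymp\Theta_p(\sigma).
$$
A ray from $p$ that meets $b_1$, $b_2$ or $\sigma$ first crosses $b$, and leaves the convex set $H_b$ where it meets that side. So
$$
\Theta_p(b_1)+\Theta_p(b_2)\le\Theta_p(b)-\Theta_p(\sigma)\le\lambda\,\Theta_p(b)
$$
with a uniform $\lambda<1$. Both bounds follow by induction on $m$.
\end{proof}

\section{Continuation of the Poincar\'e series}\label{sec:series}

We express $\eta$ through partial series attached to the walls, and continue these by means of a transfer operator.

\subsection{Partial series}
To treat both theorems at once, let $Y$ be either $\partial\Sigma$ or $\{y\}$, and call \emph{targets} the components of the preimage of $Y$ in $\tS$. Targets are connected. So if $Q$ is a connected union of hexagons, then
\begin{equation}\label{eq:split}
\text{each target either meets $Q$ or lies in $\Omega_b$ for exactly one exit $b$ of $Q$.}
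\end{equation}
Let $\Lambda_a$ be the line containing the side of $H_{\bar a}$ opposite to $a$. A \emph{source} for the wall $a$ is either the line $\Lambda_a$, or a point of a hexagon relative to which $a$ has depth at least $2$. For a source $S$ we put
$$
Z_s(S,a)=\sum_{T\subset\Omega_a}e^{-sd(S,T)},
$$
the sum being over targets. By \eqref{eq:transverse}, at most $C2^{\ell/\varepsilon}$ targets lie within distance $\ell$ of a given hexagon. Hence all our series converge for large $\Re s$.

\begin{lemm}\label{lem:eta}
If $Y=\partial\Sigma$, then
$$
\eta(s)=\sum_a\Bigl(e^{-s|a|}+Z_s(\Lambda_a,a)\Bigr),
$$
where $a$ runs over the $2E$ co-oriented walls modulo $\Gamma$.
\end{lemm}

\begin{proof}
Orthogeodesics correspond to $\Gamma$-orbits of ordered pairs $(S,T)$ of distinct lines, the length being $d(S,T)$. Let $Q$ be the union of the hexagons meeting $S$. Its exits are the walls $a$ with $\Lambda_a=S$. If $T$ meets $Q$, then the common perpendicular of $S$ and $T$ is a wall, and these pairs give the terms $e^{-s|a|}$. By \eqref{eq:split}, the other pairs give the terms $Z_s(\Lambda_a,a)$.
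\end{proof}

\subsection{Wavefronts}
For a wall $a$, consider the spaces of real functions
$$
X_a=\{u\in C^\infty(a):u(0)=0\},\qquad
\cC_a=\{u\in X_a: u''\ge0,\ u'(0)\le0\le u'(|a|)\}.
$$
If $S$ is a point or a line disjoint from $a$, then on $a$ we have
\begin{equation}\label{eq:convex}
d_S''>0,\qquad d_S'(0)\le0\le d_S'(|a|).
\end{equation}
Indeed, the shortest segment from a point of $a$ to $S$ stays in $\tS$, so it is not tangent to $a$, and $a$ is normal to $\partial\tS$ at both ends. Consequently, for $u\in\cC_a$, the function $u+d_S$ has exactly one critical point on $a$, which is its minimum.

Let $n\ge1$ and $b\in W_n(a)$, and let $L(p,q)=d(p,q)$ for $p\in a$ and $q\in b$. For $u\in\cC_a$, define $\tau_b(u)\in\R$ and $P_bu\in X_b$ by
\begin{equation}\label{eq:P}
\min_{p\in a}\bigl(u(p)+L(p,q)\bigr)=\tau_b(u)+(P_bu)(q).
\end{equation}
The minimizer $p=\phi(q)$ solves $u'(p)+L_p(p,q)=0$. By \eqref{eq:riccati} and \eqref{eq:transverse},
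$$
\Delta:=u''+L_{pp}\ge L_{pp}\ge k_0\varepsilon^2 .
$$
So $\phi$ is smooth, and at the point $(\phi(q),q)$ we have
\begin{equation}\label{eq:derivs}
\phi'=-L_{pq}/\Delta,\qquad (P_bu)'=L_q,\qquad (P_bu)''=L_{qq}-L_{pq}^2/\Delta .
\end{equation}
By \eqref{eq:convex} and the joint convexity of $L$, it follows that $P_bu\in\cC_b$, with $|(P_bu)'|\le1$ and $0\le(P_bu)''\le L_{qq}$.

When $q$ moves at unit speed, the direction from $p$ to $q$ turns at speed at most $1/j(p,q)$. Hence $|L_{pq}|\le1/j$. By Lemma \ref{lem:escape} we can therefore \emph{fix $n$ once and for all} so that, for every $a$,
\begin{equation}\label{eq:n}
\sum_{b\in W_n(a)}\ \sup_{u\in\cC_a}\|\phi'\|_\infty\le\frac14,\qquad n\varepsilon\ge1+|a| .
\end{equation}
In the rest of this section $b$ belongs to $W_n(a)$. There are finitely many pairs $(a,b)$ modulo $\Gamma$.

\begin{lemm}\label{lem:U}
There are constants $B_1=1,B_2,B_3,\dots$ such that the convex sets
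$$
\cU_a=\{u\in\cC_a:\|u^{(i)}\|_\infty\le B_i\text{ for all }i\ge1\}
$$
satisfy $P_b\,\cU_a\subset\cU_b$, and $d_S-d_S(0)\in\cU_a$ for every source $S$ of $a$.
\end{lemm}

\begin{proof}
Differentiating \eqref{eq:derivs} gives, for $i\ge3$,
$$
(P_bu)^{(i)}=(\phi')^i\,u^{(i)}\circ\phi+R_i,
$$
where $R_i$ is a polynomial in $1/\Delta$, in $u'',\dots,u^{(i-1)}$ and in derivatives of $L$. Take $B_2\ge\sup L_{qq}$. Then take $B_i$ inductively so large that $4^{-i}B_i+\sup|R_i|\le B_i$, the supremum being computed under the bounds already chosen. This gives $P_b\,\cU_a\subset\cU_b$.

The functions $d_S|_a$ are $1$-Lipschitz. They form a bounded family in $C^\infty$ when $S=\Lambda_a$, or when $S$ is a point of a hexagon relative to which $a$ has depth between $2$ and $n+1$. So the $B_i$ can be chosen to accommodate these. Greater depths follow by induction, since $P_b$ maps $(d_S-d_S(0))|_a$ to $(d_S-d_S(0))|_b$.
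\end{proof}

By \eqref{eq:n}, the functions $\tau_b$ are bounded and at least $1$ on $\cU_a$.

We now differentiate with respect to $u$. A map $f$ from $\cC_a$ to $\CC$ or to $X_b$ is called \emph{smooth} if there are continuous maps $D^kf$ on $\cC_a\times X_a^k$, multilinear in the last $k$ variables, such that $D^0f=f$ and
$$
\partial_t\bigl[D^kf(u_t)(h_1,\dots,h_k)\bigr]=D^{k+1}f(u_t)(h_1,\dots,h_k,\partial_tu_t)
$$
along smooth paths in $\cC_a$. As $\cC_a$ is convex with non-empty interior in $X_a$, these maps are unique, and the Leibniz and chain rules hold as usual.

\begin{lemm}\label{lem:norms}
The maps $\tau_b$ and $P_b$ are smooth. There are $\delta_1,\delta_2,\ldots>0$ such that the norms $|h|_r=\sum_{i=1}^r\delta_i\|h^{(i)}\|_\infty$ satisfy, for $u\in\cU_a$ and $r,k\ge1$,
\begin{gather}
\sum_{b\in W_n(a)}|DP_b(u)h|_r\le\tfrac12|h|_r,\label{eq:contract}\\
|DP_b(u)h|_r\le4^{-r}|h|_r+|h|_{r-1},\label{eq:high}\\
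|D^k\tau_b(u)(h_1,\dots,h_k)|+|D^kP_b(u)(h_1,\dots,h_k)|_r\le C_{k,r}\prod_{i=1}^k|h_i|_{r+k-1}.\label{eq:loss}
\end{gather}
\end{lemm}

\begin{proof}
When $u$ moves with velocity $h$, the minimizer $\phi$ moves with velocity $-(h'\circ\phi)/\Delta$, and the minimum \eqref{eq:P} with velocity $h\circ\phi$. By induction, the $k$-th derivative of the minimum is a polynomial in $1/\Delta$ and in derivatives of $L$, $u$ and the $h_i$, evaluated at $(\phi(q),q)$. It is linear in each $h_i$, and involves at most $k$ derivatives of $u$ and at most $k-1$ derivatives of each $h_i$. This gives smoothness and \eqref{eq:loss}, whatever the $\delta_i$.

In particular $DP_b(u)h=h\circ\phi-h(\phi(0))$. Hence, uniformly in $u\in\cU_a$,
$$
\|(DP_b(u)h)^{(i)}\|_\infty\le\|\phi'\|_\infty^i\|h^{(i)}\|_\infty+C_i\sum_{1\le l<i}\|h^{(l)}\|_\infty .
$$
Choose the $\delta_i$ decreasing so fast that $2^n\sum_{i>l}C_i\delta_i\le\delta_l/4$ for all $l$. Then \eqref{eq:contract} and \eqref{eq:high} follow from \eqref{eq:n}.
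\end{proof}

\subsection{The transfer operator}
All functions $f(a,u)$ below are $\Gamma$-invariant, and $\cU$ denotes the finite disjoint union of the $\cU_a$ modulo $\Gamma$. Put
$$
F_s(a,u)=\sum_{T\subset\Omega_a}e^{-s\min_a(u+d_T)},\qquad
\cL_sf(a,u)=\sum_{b\in W_n(a)}e^{-s\tau_b(u)}f(b,P_bu).
$$
If $T\subset\Omega_b$, every path from $a$ to $T$ crosses $b$, so $\min_a(u+d_T)=\tau_b(u)+\min_b(P_bu+d_T)$. Hence, for large $\Re s$,
\begin{equation}\label{eq:renewal}
F_s=G_s+\cL_sF_s\qquad\text{and}\qquad F_s=\sum_{m\ge0}\cL_s^mG_s .
\end{equation}
Here $G_s(a,u)$ is the part of the sum $F_s(a,u)$ coming from the finitely many targets that lie in no $\Omega_b$ with $b\in W_n(a)$. By \eqref{eq:convex} and the proof of Lemma \ref{lem:norms}, each function $u\mapsto\min_a(u+d_T)$ is smooth and obeys the same bounds as $\tau_b$.

\begin{prop}\label{prop:cont}
For every $R>0$ there is $r\ge1$ such that $s\mapsto F_s$ continues meromorphically to $\{\Re s>-R\}$, with values in the Banach space of functions on $\cU$ that are Lipschitz for $|\cdot|_r$ on each $\cU_a$.
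\end{prop}

\begin{proof}
Let $A$ be an upper bound for $\sum_b|e^{-s\tau_b(u)}|$ when $\Re s>-R$ and $u\in\cU_a$. Choose $N\ge1$ with $3NA\,2^{-N}\le1/4$. For a smooth function $f$ and $0\le k\le N$, set
$$
[f]_k=\sup\bigl\{|D^kf(a,u)(h_1,\dots,h_k)|\ :\ u\in\cU_a,\ |h_i|_{N+k}\le1\bigr\},
\qquad\|f\|=\sum_{k=0}^N[f]_k .
$$
Let $\cB$ be the completion of the space of smooth functions with $\|f\|<\infty$, modulo those with $\|f\|=0$. Since each $\cU_a$ is convex, $\cB$ maps continuously to the Lipschitz functions for $|\cdot|_{N+1}$. It suffices to check the estimates below on smooth functions.

\smallskip\noindent\emph{Step 1: boundedness.} Let $|h_i|_{N+k}\le1$. By the Leibniz and chain rules, $D^k(\cL_sf)(a,u)(h_1,\dots,h_k)$ is the sum of the main term
\begin{equation}\label{eq:main}
\sum_be^{-s\tau_b(u)}D^kf(b,P_bu)\bigl(DP_b(u)h_1,\dots,DP_b(u)h_k\bigr)
\end{equation}
and of terms in which some $D^lf$ with $l<k$ is evaluated on vectors $D^iP_b(u)(\dots)$ with $i\le k-l+1$. These vectors are bounded for $|\cdot|_{N+l}$, by \eqref{eq:loss}. So the latter terms contribute at most $C_s\sum_{l<k}[f]_l$. Thus $\cL_s$ is bounded on $\cB$, and $\|\cL_s\|\le C(1+s)^Ne^{-s}$ for $s\ge0$, because $\tau_b\ge1$. The Leibniz rule gives $\|f_1f_2\|\le C\|f_1\|\|f_2\|$, so expanding the exponentials shows that $\cL_s$ and $G_s\in\cB$ are entire in $s$.

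\smallskip\noindent\emph{Step 2: a compact seminorm.} For a set $\cK\subset\bigsqcup X_a$ that is bounded in $C^\infty$, let
$$
\|f\|_\cK=\max_{k<N}\ \sup\bigl\{|D^kf(a,u)(h_1,\dots,h_k)|\ :\ u\in\cU_a,\ h_i\in\cK\cap X_a\bigr\}.
$$
When $\|f\|\le1$, the functions inside this supremum are uniformly bounded and uniformly Lipschitz in $(u,h_1,\dots,h_k)$ for $|\cdot|_{2N}$. For the variable $u$ this uses $[f]_{k+1}$. The sets $\cU$ and $\cK$ are totally bounded for $|\cdot|_{2N}$. By Arzel\`a--Ascoli, every bounded sequence in $\cB$ has a subsequence that is Cauchy for $\|\cdot\|_\cK$.

\smallskip\noindent\emph{Step 3: the main term.} Let $\Re s>-R$. We claim that, for a suitable $\cK$ and all $k\le N$, the modulus of \eqref{eq:main} is at most $\frac14[f]_k+A\|f\|_\cK$. This is clear for $k=0$. For $k=N$, it is at most $A2^{-N}[f]_N$ by \eqref{eq:contract}.

Let $0<k<N$. By Arzel\`a--Ascoli, the unit ball of $(X_a,|\cdot|_{N+k})$ contains a finite set $\cK_{a,k}$ that is $4^{-N}$-dense in it for $|\cdot|_{N+k-1}$. Replace each $h_i$ by a nearest point $\tilde h_i\in\cK_{a,k}$. By \eqref{eq:high},
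$$
|DP_b(u)(h_i-\tilde h_i)|_{N+k}\le3\cdot4^{-N}.
$$
Hence, by multilinearity and \eqref{eq:contract}, this changes \eqref{eq:main} by at most $3NA\,4^{-N}[f]_k\le\frac14[f]_k$. The new sum is at most $A\|f\|_\cK$, where $\cK$ consists of all the vectors $DP_b(u)\tilde h$ with $u\in\cU_a$, $\tilde h\in\cK_{a,k}$ and $0<k<N$. This set is bounded in $C^\infty$ by \eqref{eq:contract}, and the claim is proved.

\smallskip\noindent\emph{Step 4: conclusion.} We have shown that
$$
[\cL_sf]_k\le\tfrac14[f]_k+C_s\sum_{l<k}[f]_l+A\|f\|_\cK,\qquad 0\le k\le N .
$$
For the equivalent norm $\|f\|'=\sum_kt^k[f]_k$, with $t>0$ small depending on $s$, this gives $\|\cL_sf\|'\le\frac12\|f\|'+C\|f\|_\cK$. Therefore
$$
\|f\|'\le2\|(1-\cL_s)f\|'+2C\|f\|_\cK .
$$
By Step 2, a bounded sequence whose image under $1-\cL_s$ converges has a convergent subsequence. Operators with this property have finite-dimensional kernel and closed range, and their index is locally constant \cite[\S19.1]{Hor}. By Step 1, $1-\cL_s$ is invertible for large real $s$. So it is Fredholm of index zero on the whole half-plane $\Re s>-R$.

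A holomorphic family of Fredholm operators on a connected open set, invertible at one point, has a meromorphic inverse \cite[Theorem C.8]{DZ19}. Thus $(1-\cL_s)^{-1}G_s$ is meromorphic on $\Re s>-R$. By \eqref{eq:renewal}, it coincides with $F_s$ for large real $s$.
\end{proof}

\begin{corr}\label{cor:cont}
The functions $Z_s(S,a)$ and $\eta(s)$ continue meromorphically to $\CC$.
\end{corr}

\begin{proof}
The wall $a$ separates a source $S$ from each target $T\subset\Omega_a$, so $d(S,T)=\min_a(d_S+d_T)$. Hence
\begin{equation}\label{eq:ZF}
Z_s(S,a)=e^{-sd_S(0)}F_s\bigl(a,d_S-d_S(0)\bigr).
\end{equation}
Now apply Lemma \ref{lem:U}, Proposition \ref{prop:cont} and Lemma \ref{lem:eta}.
\end{proof}

\section{The Poincar\'e series at the origin}\label{sec:origin}

We first determine the leading Laurent coefficient of $F_s$ at the origin, and then show that there is no pole.

\subsection{The leading coefficient}
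Apply Proposition \ref{prop:cont} with $R=1$. Let $J\ge0$ be the least integer such that $s^JF_s$ is holomorphic at $0$, and let $f$ be its value there. It is a real function, and $f\ne0$ if $J\ge1$. Set $\iota=1$ if $J=0$, and $\iota=0$ otherwise.

By \eqref{eq:renewal} we have $f=\iota G_0+\cL_0f$, and $G_0(a,u)$ does not depend on $u$. Integrating \eqref{eq:contract} along a segment of $\cU_a$ gives $\sum_b|P_bu-P_b\tilde u|_r\le\frac12|u-\tilde u|_r$. So the Lipschitz constant of $f$ is at most half of itself, and $f(a,u)=c(a)$ depends only on $a$. By \eqref{eq:ZF},
\begin{equation}\label{eq:limit}
\lim_{s\to0}s^JZ_s(S,a)=c(a)\quad\text{for every source $S$ of $a$.}
\end{equation}
For a compact set $Q\subset\tS$, let $\sharp(Q)$ be the number of targets meeting $Q$.

\begin{lemm}\label{lem:count}
Let $\mu=\iota\,\chi(Y)/\chi(\Sigma)$. For every hexagon $H$ and every wall $a$,
\begin{equation}\label{eq:mu}
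\iota\,\sharp(H)+\sum_{b\text{ exit of }H}c(b)\;=\;\mu\;=\;\iota\,\sharp(a)+c(a)+c(\bar a).
\end{equation}
\end{lemm}

\begin{proof}
Let $b_1,b_2$ be the successors of $a$. The targets in $\Omega_a$ that lie in neither $\Omega_{b_1}$ nor $\Omega_{b_2}$ are those meeting $H_a$ but not $a$. Splitting $Z_s(p,a)$ accordingly, for a point source $p$, we get from \eqref{eq:limit}
\begin{equation}\label{eq:step}
c(a)=\iota\bigl(\sharp(H_a)-\sharp(a)\bigr)+c(b_1)+c(b_2).
\end{equation}
Adding $c(\bar a)+\iota\,\sharp(a)$ shows that the two outer members of \eqref{eq:mu} agree when $H=H_a$. The right one is symmetric in $a$ and $\bar a$, so all of them have a common value $\mu'$.

Now sum the left member over the $V$ hexagons modulo $\Gamma$, and subtract the sum of the right member over the $E$ walls without co-orientation. The terms $c(\cdot)$ cancel, which leaves
$$
(V-E)\,\mu'=\iota\Bigl(\sum_H\sharp(H)-\sum_a\sharp(a)\Bigr).
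$$
If $Y=\partial\Sigma$, the bracket is $3V-2E=0$. If $Y=\{y\}$, it is $2-1$ or $1-0$, according to whether $y$ lies on one of the arcs or not. In all cases it equals $\chi(Y)$, so $\mu'=\mu$.
\end{proof}

\subsection{Absence of a pole}

\begin{prop}\label{prop:nopole}
We have $J=0$.
\end{prop}

\begin{proof}
Suppose that $J\ge1$. By \eqref{eq:mu}, $c(\bar a)=-c(a)$, and $c$ sums to zero over the exits of each hexagon. So $c$ is a cellular $1$-cocycle of the pair $(\Sigma,\partial\Sigma)$, which has no relative $0$-cells. By de Rham's theorem there is a real closed $1$-form $\omega$ on $\Sigma$, vanishing near $\partial\Sigma$, such that $\int_a\omega=c(a)$ for all $a$. We will show that $c=0$.

Let $M$ be the unit tangent bundle of $\Sigma$, with its Liouville measure. We lift $(p,v)\in M$ to $\tS$, and disregard the null set where $p$ lies on a wall, a line or a target. Let $\gamma$ be the maximal geodesic of $\tS$ directed by $v$, and let $\nu(p,v)$ be the number of walls that it meets. A ray from $p$ meets at most one wall of each depth, so Lemma \ref{lem:escape} gives $\nu\in L^1(M)$. In particular, $\gamma$ is almost surely a compact chord.

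Let $\xi_T$ be the unit vector at $p$ pointing along the shortest segment to the target $T$. We consider the sum over the targets seen to the left of $v$,
$$
\Phi_s(p,v)=\sum_{T\,:\,\det(v,\xi_T)>0}e^{-sd(p,T)} .
$$

\smallskip\noindent\emph{Step 1: an exact identity.} For large $\Re s$, the sum $m_s(p)=\sum_Te^{-sd(p,T)}$ is a Lipschitz function on $\Sigma$, with gradient $s\sum_Te^{-sd(p,T)}\xi_T$. The integral of $v$ over the half-circle $\det(v,\xi)>0$ is $-2\xi^\perp$, where $\xi^\perp$ is the unit vector $\xi$ rotated by $\pi/2$. So Stokes' formula gives
\begin{equation}\label{eq:stokes}
\int_M\omega(v)\,\Phi_s(p,v)=-2\int_\Sigma\sum_Te^{-sd(p,T)}\omega(\xi_T^\perp)\,\dd\mathrm{vol}
=-\frac2s\int_\Sigma\dd m_s\wedge\omega=0 .
\end{equation}

\smallskip\noindent\emph{Step 2: letting $s\to0$.} Let $Q$ be the union of the hexagons meeting $\gamma$ and of the three neighbors of the hexagon containing $p$. It consists of at most $\nu+4$ hexagons. For each exit $b$ of $Q$, the point $p$ is a source, and $\Omega_b\cup b$ lies strictly on one side of $\gamma$. A geodesic from $p$ to a point of $\Omega_b$ does not meet $\gamma$ again, so it starts on that same side. By \eqref{eq:split},
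$$
\Phi_s(p,v)=\sum_{b\text{ exit left of }\gamma}Z_s(p,b)\;+\;\bigl(O(1+\nu)\text{ terms of the form }e^{-sd(p,T)}\bigr).
$$
This formula continues $\Phi_s$ meromorphically. With \eqref{eq:ZF}, it gives
$$
|\Phi_s|\le C(1+\nu)\bigl(1+\sup_\cU|F_s|\bigr),\qquad\Re s>0 .
$$
As $\nu$ is integrable, the left side of \eqref{eq:stokes} is holomorphic in $\Re s>0$ away from the poles of $F_s$, and so vanishes there. Since $J\ge1$, \eqref{eq:limit} yields
$$
\lim_{s\to0}s^J\Phi_s(p,v)=\sum_{b\text{ exit left of }\gamma}c(b)=-\int_\gamma\omega .
$$
The last equality is Stokes' formula on the part of $Q$ to the left of $\gamma$, which is bounded by $\gamma$, these exits and pieces of lines. Multiplying \eqref{eq:stokes} by $s^J$ and letting $s\to0^+$, we obtain by dominated convergence
\begin{equation}\label{eq:zero}
\int_M\omega(v)\Bigl(\int_\gamma\omega\Bigr)=0 .
\end{equation}

\smallskip\noindent\emph{Step 3: positivity.} Parametrize chords by their initial vectors on $\partial\Sigma$. Let $\dd\gamma$ be the product of boundary length and angle measure, weighted by the cosine of the angle with the inward normal. Since almost every geodesic is a chord, Santal\'o's formula states that
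$$
\int_M\psi=\int\!\!\int_0^{\ell(\gamma)}\psi(\dot\gamma(t))\,\dd t\,\dd\gamma,\qquad\psi\in L^1(M).
$$
Thus \eqref{eq:zero} reads
$$
\int\Bigl(\int_\gamma\omega\Bigr)^2\dd\gamma=0 ,
$$
and $\int_\gamma\omega=0$ for almost every chord. Each wall $a$ is a chord transverse to the boundary, so $\int_\gamma\omega$ depends continuously on the initial vector near that of $a$. Hence $c(a)=\int_a\omega=0$ for all $a$. This contradicts $f\ne0$.
\end{proof}

\subsection{The value at $s=0$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $Y=\partial\Sigma$. The continuation is Corollary \ref{cor:cont}. By Proposition \ref{prop:nopole} and \eqref{eq:limit}, each $Z_s(\Lambda_a,a)$ is regular at $0$, with value $c(a)$. Since $\chi(Y)=0$ and $\sharp(a)=2$, Lemma \ref{lem:count} gives $2+c(a)+c(\bar a)=0$. Pairing $a$ with $\bar a$ in Lemma \ref{lem:eta}, we find
$$
\eta(0)=\sum_a\bigl(1+c(a)\bigr)=0 .\qedhere
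$$
\end{proof}

\section{Poincar\'e series for arcs joining two points}\label{sec:points}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Take $Y=\{y\}$. Choose a lift $p$ of $x$ and a hexagon $H$ containing $p$, and let $Q$ be the union of $H$ and its three neighbors. The geodesic arcs from $x$ to $y$ lift to the segments from $p$ to the targets. So \eqref{eq:split} gives
$$
\eta_{x,y}(s)=\sum_{T\in Q}e^{-sd(p,T)}+\sum_{b\text{ exit of }Q}Z_s(p,b).
$$
The first sum is finite, and $p$ is a source for each of the six exits. By Corollary \ref{cor:cont} and Proposition \ref{prop:nopole}, $\eta_{x,y}$ is meromorphic on $\CC$ and regular at $0$. We have $\sharp(Q)=\sharp(H)+\sum_a(\sharp(H_a)-\sharp(a))$, where $a$ runs over the exits of $H$. Applying \eqref{eq:step} to these exits, and then Lemma \ref{lem:count}, we conclude that
$$
\eta_{x,y}(0)=\sharp(Q)+\sum_{b\text{ exit of }Q}c(b)=\sharp(H)+\sum_{a\text{ exit of }H}c(a)=\frac1{\chi(\Sigma)} .\qedhere
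$$
\end{proof}

\end{document}
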